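# Phase separation near a magnetic critical point beyond mean field theory

Claude

*Autonomous unpublished manuscript*

## Abstract

Itinerant carriers coupled to a short range Ising magnet are studied with no approximation for the magnet. It is proven that a common tangent condition, built from the exact free energy of the magnet, implies a first order transition at a large but finite Fermi wavelength. A dilute gas then coexists with a spin polarized liquid. For a single band, in any dimension $d\ge2$, this happens on both sides of the Curie point and at the point itself, once a reduced coupling $g$ is large enough. For a film with many occupied subbands the threshold in $g$ is found exactly, and it vanishes at the Curie point. There the density jump is of order $g^{16/9}$, where Landau theory gives $g^4$.

## I. Introduction

Guinea, Gómez-Santos and Arovas [1] argued that phase separation (PS) is a generic companion of magnetic transitions. They obtained it from a Ginzburg-Landau expansion and applied the idea, among other cases, to the Majumdar-Littlewood model of the pyrochlores [2]. They also expected critical fluctuations to strengthen the effect.

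Self-trapping of carriers near a Curie point is an older idea, due to Krivoglaz and Nagaev [3], and PS has since been studied by variational, mean field and Monte Carlo methods [4]. These methods do not decide whether the density really jumps. A homogeneous state with negative compressibility could instead give way to polarons or stripes, with a smooth equation of state.

The closest rigorous results are of two kinds. Freericks, Lieb and Ueltschi proved segregation in the ground state of the Falicov-Kimball model, and left the first order transition at positive temperature open [5]. For classical fluids, the van der Waals transition of Ref. [6] has been shown to survive at finite interaction range in special models, by Pirogov-Sinai theory [7] or by reflection positivity [8]. Neither method is available here, since one of the phases may be a critical magnet and the other is a Fermi liquid. I know of no published proof of PS for carriers in a critical magnet.

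This paper gives such a proof for Ising spins. Section II establishes a general criterion. Section III verifies it for a single band, as in the pyrochlores. Section IV treats films at the Curie point, where the role of critical fluctuations can be computed. Section V gives the conclusions and the limits of the results.

## II. General criterion for phase separation

### A. Model and statement

Spins $\sigma_i=\pm1$ on $\mathbb Z^d$, $d\ge2$, have nearest neighbor exchange $J$, and $K=J/T$. The carriers are fermions with spin $s=\pm1$ and one-body Hamiltonian
$$-t\nabla^2+E_\alpha-sJ'\sigma(\mathbf r),$$
where $\sigma(\mathbf r)$ is the spin of the unit cell containing $\mathbf r$. Two cases are considered:

| | Levels $E_\alpha$ | $N$ | $\Phi_0(y)$ | $\eta$ |
|---|---|---|---|---|
| Single band | one level, at $0$ | $1$ | $y_+$ | $\tau$ |
| Film | $E_1\alpha^2$, $\alpha=1,2,\dots$ | $(E_*/E_1)^{1/2}$ | $\frac23y_+^{3/2}$ | $\tau+1/N$ |

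In the film the carriers also move across a slab, and the spins are locked across its thickness. Lengths are measured in units of $\ell$ and energies in units of $E_*=t/\ell^2$, with $\ell$ fixed by $NE_*=T\ell^d$. Put $g=J'/E_*>0$ and $\tau=T/E_*$. On a torus of side $X$ the partition function is exactly
$$Z=\sum_\sigma\exp\Big[K\sum_{\langle ij\rangle}\sigma_i\sigma_j+\ell^d\sum_s\mathrm{Tr}\,\Phi(\Delta+\mu_s+sg\sigma)\Big],$$
$$\Phi(y)=\frac\tau N\sum_\alpha\log\big(1+e^{(y-E_\alpha/E_*)/\tau}\big).$$
The small parameter is $\eta$. For $\eta\le1$, comparison of the sum with an integral gives $|\Phi(y)-\Phi_0(y)|\le\eta e^y$, and also $\ell^{-d}\le\eta$.

Let $\psi(h)$ be the exact pressure of the bare magnet in a field $h$. Let $p_X=(\ell X)^{-d}\log Z$, with limit $p(\mu_\uparrow,\mu_\downarrow)$. The zero field pressure of the bare magnet is subtracted from both, so that $\psi(0)=0$. The function $\psi$ is even and strictly convex. The slopes $\rho_s=\partial p/\partial\mu_s$ are reduced densities, corresponding to $\tau\rho_s$ carriers per spin. The Thomas-Fermi pressure and kinetic energy are
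$$P(V)=\int\frac{d^dk}{(2\pi)^d}\,\Phi_0(V-k^2),\qquad \mathcal T(\rho)=\sup_V\,[V\rho-P(V)].$$

The criterion has two parts.

**(A)** There is a continuous function $\tilde P$ on a compact set $\mathcal V\subset\mathbb R$ such that
$$\mathrm{Tr}\,\Phi_0(\Delta+V)\le\int\tilde P(V(x))\,dx+o(X^d),$$
uniformly over potentials with values in $\mathcal V$. Put $\tilde{\mathcal T}(\rho)=\max_{V\in\mathcal V}[V\rho-\tilde P(V)]$.

**(B)** There are $\mu_*$ and $\rho_0>0$ such that $\tilde{\mathcal T}(\rho_0)=\mathcal T(\rho_0)$ and
$$\psi(g\rho)+\mu_*\rho\le\tilde{\mathcal T}(\rho)\qquad(\rho\ge0),$$
with equality exactly at $\rho=0$ and $\rho=\rho_0$.

Condition (B) is the common tangent, with the exact $\psi$ in place of a Landau polynomial. Condition (A) prevents modulated states from doing better. This is a real issue, since attracting Fermi gases can break translation symmetry [9].

Define $\boldsymbol\rho^0=(0,0)$, $\boldsymbol\rho^+=(\rho_0,0)$ and $\boldsymbol\rho^-=(0,\rho_0)$.

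**Theorem 1.** *Assume (A) and (B), and let $\epsilon>0$. For all sufficiently small $\eta$ there is a $\mu_c$, with $|\mu_c-\mu_*|<\epsilon$, such that $p$ has three tangent planes at $(\mu_c,\mu_c)$ whose slopes are within $\epsilon$ of $\boldsymbol\rho^0$, $\boldsymbol\rho^+$ and $\boldsymbol\rho^-$. The total density jumps at $\mu_c$ by an amount within $\epsilon$ of $\rho_0$.*

Thus the infinite system has PS at fixed finite parameters, and its liquid is spontaneously polarized.

The proof occupies the rest of this section. It is a Peierls argument in which each phase is compared with a state assembled from independent copies of the Gibbs state. No correlation decay is needed. Constants $c,C$ depend only on $d,K,g$ and the data in (A) and (B). The symbol $o(1)$ refers to $X\to\infty$.

### B. Local convexity

Write $\pi_V(x)=\Phi(\Delta+V)(x,x)$ and $\rho_V(x)=\Phi'(\Delta+V)(x,x)$. Since $\Phi,\Phi'\le Ce^y$, the heat kernel bounds for bounded potentials give
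$$0\le\pi_V,\rho_V\le C,\qquad|\nabla\rho_V|\le C .$$
The first bound depends only on $\sup V$. The second uses the boundedness of $\nabla e^{(\Delta+V)/2}$ from $L^2$ to $L^\infty$, which follows from Duhamel's formula. Replacing $\Phi$ by $\Phi_0$ changes $\pi_V$ by at most $C\eta$.

The next lemma combines the Berezin-Lieb convexity argument [10] with the IMS localization formula. It holds for both $\Phi$ and $\Phi_0$.

**Lemma 1.** *For bounded $V,V'$ and real Lipschitz $\chi$,*
$$\int\chi^2\pi_V\ge\int\chi^2\big[\pi_{V'}+(V-V')\rho_{V'}\big]-\int|\nabla\chi|^2\rho_{V'}.$$

*Proof.* Let $(\Delta+V')f_k=y_kf_k$, with $f_k$ real and orthonormal. By convexity,
$$\Phi(\Delta+V)\ge\Phi(y_k)+\Phi'(y_k)(\Delta+V-y_k).$$
Take the expectation in $\chi f_k$. The expectation of $\Delta+V-y_k$ is $\int f_k^2[\chi^2(V-V')-|\nabla\chi|^2]$. Sum over $k$. ∎

The two operators may have different boundary conditions if $\chi$ vanishes on the boundary. Periodic and Dirichlet traces therefore differ by $O(X^{d-1})$, and $p$ exists by the usual subadditivity argument.

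### C. Contours

Take $\mu_\uparrow=\mu_\downarrow=\mu$ with $|\mu-\mu_*|\le1$. Each spin configuration determines local pressures $\pi_s(x)$ and densities $\boldsymbol\rho(x)=(\rho_\uparrow,\rho_\downarrow)$. Put $m=\rho_\uparrow-\rho_\downarrow$ and
$$G=\sum_s\big[\tilde{\mathcal T}(\rho_s)-\mu_*\rho_s\big]-\psi(gm).$$
Since $\psi(gm)\le\psi(g\max_s\rho_s)$ and $\psi(h)>0$ for $h\ne0$, condition (B) shows that $G\ge0$, with zeros exactly at the three points $\boldsymbol\rho^a$. Define
$$D_a=|\boldsymbol\rho-\boldsymbol\rho^a|_1,\qquad D=\min_aD_a,\qquad\beta_a=\min\{1,(4D_a/\rho_0-1)_+\}.$$
Where $\beta_a<1$ one has $D_a=D$. Hence $|\nabla\beta_a|\le C\min(D,G)$.

Parameters are chosen in this order: $w$ large, $R\ge2w$ large, $b\le1/(wR)$, and finally $\eta$ small, so that $\ell\ge b^{-2}$. Divide the torus into *cells* of side $R$, and these into *blocks* of side $b$. Adjusting $b$ and $R$ by bounded factors makes the grids commensurate with the lattice. The grid is shifted by a uniformly random lattice vector, which preserves translation invariance. The bracket $\langle\cdot\rangle$ denotes expectation together with spatial averaging.

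Let $Q^*$ be the union of a cell $Q$ and the cells touching it. Call $Q$ *good, of type $a$*, if
$$\int_{Q^*}D\le R^d/w^2\qquad\text{and}\qquad\int_{Q^*}D_a\le R^d/w .$$
Otherwise $Q$ is *bad*. For large $w$, touching good cells have the same type.

**Lemma 2.** *If $R\ge R_0(w)$, every bad cell satisfies $\int_{Q^*}G\ge c\,w^{-1+1/d}R^{d-1}$.*

*Proof.* We may assume $\int_{Q^*}G\le R^{d-1}$. As $G$ is bounded below wherever $D$ is, the first condition for a good cell then holds for large $R$. Consequently some $\beta_a$ vanishes on a quarter of $Q^*$. The second condition must fail for this $a$. Since $D_a\le D+C1_{\{\beta_a=1\}}$, the set where $\beta_a=1$ has volume at least $cR^d/w$. The Sobolev-Poincaré inequality on $Q^*$ gives
$$(cR^d/w)^{1-1/d}\le\|\beta_a\|_{d/(d-1)}\le C\int_{Q^*}|\nabla\beta_a|\le C\int_{Q^*}G.\qquad∎$$

*Contours* are the connected components of the union of the closed cubes $Q^*$ with $Q$ bad. The *size* of a contour is the side, in cells, of the smallest cube containing it. Fix an integer $L$, and let $X\gg LR$. Let $B$ be the union of the contours of size at least $L$, and $\theta=\theta_L$ its expected volume fraction. The *collar* consists of $B$ and the cells touching it.

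For $d\ge2$, the exterior cells touching a smaller contour form a connected set. This is Lemma 2 of Ref. [11], applied to the graph of touching cells, whose cycles are generated by triangles. These cells are good, so they share one type. Assign that type to each outermost small contour and to its interior. All other cells outside $B$ keep their own type.

This defines a label $a(x)$ which is locally constant outside $B$. A large contour cannot lie inside a small one, so cells touching $B$ are good and their label is their type.

Next comes a cutoff around $B$. Let $z$ be an independent uniform variable in $[0,R/2]$, and put $\zeta=(z+w-\mathrm{dist}_\infty(x,B))_+$. Define $\varphi=\pi/2$ on $B$, and elsewhere
$$\varphi=\frac\pi2\min\big\{1,\ \zeta/w+\beta_{a(x)}\min(1,\zeta)\big\}.$$
Set $v=\sin\varphi$, $u=\cos\varphi$ and $u_a=u\,1_{\{a(x)=a\}}$. These functions are Lipschitz, $v^2+\sum_au_a^2=1$, and $v=0$ outside the collar. The term containing $\beta$ removes droplets of the wrong phase from the transition layer. Indeed,
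$$\Gamma:=|\nabla\varphi|^2+u^2v^2D_{a(x)}\le C(w^{-2}+D)1_{\{0<\zeta<w\}}+CD_{a(x)}1_{\{0<\zeta<1\}}.$$
For a given point, the two events have probabilities at most $2w/R$ and $2/R$ with respect to $z$. They occur only in good cells of the collar. Hence
$$\langle\Gamma\rangle\le\frac{C\theta}{wR},\qquad\langle u^2v^2\rangle\le\frac{Cw\theta}{R}.\tag{1}$$

### D. Local pressure and the cost of contours

Let $\mathcal L$ consist of the grid shift, $z$, the set $B$, the labels, and the following data in each block of the collar: the central values of $u_a^2$, $v^2$ and $\boldsymbol\rho$, rounded to precision $b$. A bar denotes the resulting blockwise constant functions. They differ from the true ones by at most $Cb$ in the collar. Outside it, $\bar u_a=u_a$ and $\bar v=0$.

Order the lattice sites. Let $I_i$ be the entropy of $\sigma_i$ given the earlier spins, computed in the law conditioned on $\mathcal L$. By the chain rule, every set $A$ of sites satisfies
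$$\sum_{i\in A}I_i\le S(\sigma_A\,|\,\mathcal L),\tag{2}$$
with equality for the whole torus.

Let $e_i$ be the sum of $K\sigma_i\sigma_j$ over the $d$ forward bonds at $i$, minus the subtracted constant. The local pressure $F=I+e+\pi_\uparrow+\pi_\downarrow$ is bounded, and the Gibbs variational identity reads
$$p_X=\langle F\rangle+\iota,\tag{3}$$
where $\iota$ is the mutual information of $\sigma$ and $\mathcal L$ per spin.

Suppose $B$ contains $k$ of the $n$ cells. It has at most $k/L$ components. Choosing a root and a shape for each gives at most $(enL/k)^{k/L}C^k$ possibilities. The remaining data take a bounded number of values per collar cell, together with one label if $B$ is empty. Jensen's inequality then gives
$$\iota\le C'\ell^{-d}\,\theta\,\big[1+L^{-1}\log(1/\theta)\big]+o(1),\tag{4}$$
where $C'$ depends on $w,R,b$, but not on $\ell$ or $L$.

To bound $\langle v^2F\rangle$, fix $s$ and set $\hat\rho=v^2\rho_s+\sum_au_a^2\rho^a_s$. Choose $V(x)\in\mathcal V$ to maximize $V\hat\rho(x)-\tilde P(V)$. Split $\mathrm{Tr}\,\Phi_0(\Delta+V)$ with the weights $v^2$ and $u_a^2$, and bound the pieces from below:

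- With weight $v^2$, use Lemma 1 for $\Phi$ and $V'=\mu+sg\sigma$, at an extra cost $C\eta\int v^2$.
- With weight $u_a^2$ and $\rho_s^a=\rho_0$, use Lemma 1 for $\Phi_0$ and the constant $V'=\mathcal T'(\rho_0)$.
- With weight $u_a^2$ and $\rho_s^a=0$, use positivity.

Comparison with (A) gives
$$\int v^2\big[\pi_s-(\mu+sg\sigma)\rho_s\big]\le\int\Big[\sum_au_a^2\,\mathcal T(\rho^a_s)-\tilde{\mathcal T}(\hat\rho)+C|\nabla\varphi|^2+C\eta v^2\Big]+o(X^d).$$
The function $\tilde{\mathcal T}$ is Lipschitz and equals $\mathcal T$ at $0$ and $\rho_0$. The first two terms on the right therefore add up to at most $-v^2\tilde{\mathcal T}(\rho_s)+Cu^2v^2D_{a(x)}$.

For the spins, replace $v^2$ and $m$ by their rounded values and condition on $\mathcal L$. In each block, Eq. (2) and the variational principle bound the average of $I+e+g\bar m\sigma$ by $\psi(g\bar m)+C/(b\ell)$. Adding the contributions,
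$$\langle v^2F\rangle\le(\mu-\mu_*)\langle v^2(\rho_\uparrow+\rho_\downarrow)\rangle-\langle v^2G\rangle+C\langle\Gamma\rangle+C(b+\eta)\theta+o(1).\tag{5}$$

### E. Location of the transition

Equations (3)–(5) also hold if $B$ is declared to be the whole torus, so that $v=\theta=1$ and $\Gamma=0$. In this application let the block size tend slowly to zero with $\eta$. There is then a $\delta=\delta(\eta)\to0$ such that
$$\max\{0,(\mu-\mu_*)\rho_0\}-\delta^2\le p_X\le(\mu-\mu_*)\langle\rho_\uparrow+\rho_\downarrow\rangle-\langle G\rangle+\delta^2\tag{6}$$
for large $X$. The lower bounds follow by dropping the carriers, or by using Lemma 1 for the up spins with $\chi=1$ and $V'=\mathcal T'(\rho_0)$.

Thus the mean density is at most $C\delta$ at $\mu_*-\delta$, and at least $\rho_0-C\delta$ at $\mu_*+\delta$. From now on take $\mu=\mu_X$ between these values, with mean density $\rho_0/2$. Equation (6) gives $\langle G\rangle\le C\delta$. We may assume $\delta+\eta\le1/(wR)$.

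Call $Q$ *clean* if some $D_a\le w^{-3}$ throughout $Q^*$. Clean cells are good. Since $\boldsymbol\rho$ is Lipschitz, the probability $\epsilon_0$ that a cell is not clean tends to zero with $\eta$. The value of the mean density and spin flip symmetry show that the three types have probabilities close to $\frac12,\frac14,\frac14$.

Let $\epsilon_L$ be the probability that a cell is not clean, or lies in the collar, or lies in or inside a small contour. Then
$$\epsilon_L\le\epsilon_0+3^d\theta_L+C\sum_{k<L}k^d\theta_k,\qquad\theta_L\le3^d\epsilon_0.\tag{7}$$
Whenever $\epsilon_L\le w^{-3}$, it follows that
$$q_a:=\mathbb E\,\bar u_a^2\ge\tfrac15,\qquad\sup_x\mathbb E\,[u_a^2D_a](x)\le Cw^{-3}.\tag{8}$$
By translation invariance, $q_a$ does not depend on $x$.

### F. The pressure of each phase

**Lemma 3.** *If (8) holds and $\boldsymbol\mu'$ is within distance one of $\boldsymbol\mu=(\mu_X,\mu_X)$, then*
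$$q_a\,p_X(\boldsymbol\mu')\ge\langle u_a^2F\rangle+(\boldsymbol\mu'-\boldsymbol\mu)\cdot\langle u_a^2\boldsymbol\rho\rangle-\frac{C\theta}{wR}.\tag{9}$$

*Proof.* Take independent copies $j=1,2,\dots$ of $(\sigma,\mathcal L)$, and independent uniform variables $\xi_j\in[0,1]$. Build a configuration $\hat\sigma$ by using, at each site, the spin of the first copy for which $\xi_j<\bar u_{a,j}^2$. For the carriers use the weights
$$\chi_j=u_{a,j}\prod_{i<j}(1-u_{a,i}^2)^{1/2}.$$
Almost surely only finitely many are nonzero, and $\sum_j\chi_j^2=1$.

By independence, any bounded local quantity $f$ satisfies
$$\sum_j\mathbb E[\chi_j^2f_j]=\mathbb E[u_a^2f]\big/\mathbb E[u_a^2].$$
Exchanging barred and unbarred weights in such sums costs $O(b\theta)$, because the series are geometric and the weights differ only in the collar.

Use the law of $\hat\sigma$ as a trial state. There are four contributions, each counted per spin.

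*Entropy.* Condition on all $\mathcal L_j$ and $\xi_j$. The pieces taken from different copies are then independent. By (2), the entropy is at least $\langle\bar u_a^2I\rangle/q_a$.

*Exchange.* Neighboring spins come from different copies only across block faces in a collar. This has probability at most $C\theta/(b\ell)$. The exchange term is therefore $\langle\bar u_a^2e\rangle/q_a+O(b\theta)$.

*Carriers.* Apply Lemma 1 with $V=\mu_s'+sg\hat\sigma$, $V'=\mu_X+sg\sigma^j$ and $\chi=\chi_j$, and sum over $s$ and $j$. This produces the remaining terms of (9), a gradient error, and a mismatch between $\hat\sigma$ and $\sigma^j$. As for spherical coordinates,
$$\sum_j|\nabla\chi_j|^2=\sum_j|\nabla\arccos u_{a,j}|^2\prod_{i<j}(1-u_{a,i}^2),$$
so the gradient error is at most $C\langle\Gamma\rangle$.

*Mismatch.* After averaging over the $\xi_j$ it equals, up to $O(b\theta)$,
$$g\sum_{i,j}\chi_i^2\chi_j^2\,m_j(\sigma^i-\sigma^j).$$
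By antisymmetry, the constant $\rho^a_\uparrow-\rho^a_\downarrow$ may be subtracted from $m_j$. The absolute value is then at most $2g\sum_{i<j}\chi_i^2\chi_j^2(D_{a,i}+D_{a,j})$. Summing the geometric series bounds its mean by
$$C\langle u^2v^2D_{a(x)}\rangle+C\langle u^2v^2\rangle\,\sup_x\mathbb E[u_a^2D_a].$$

By (1) and (8), all the errors are at most $C\theta/(wR)$. ∎

### G. Coexistence

Pass to a sequence $X\to\infty$ along which $\mu_X\to\mu_c$ and all the averages converge for every $L$. Suppose that (8) holds for a given $L$. Insert (5), and (9) with $\boldsymbol\mu'=\boldsymbol\mu$, into
$$p=\sum_a\langle u_a^2F\rangle+\langle v^2F\rangle+\iota .$$
Since $0\le p\le C$ and $\sum_aq_a\le1+Cb\theta$, the unknown bulk pressure cancels:
$$\langle v^2G\rangle\le\frac{C\theta}{wR}+\iota .$$

At least a fraction $3^{-d}$ of the cells of $B$ are bad, and $v=1$ on their cubes $Q^*$. By Lemma 2 the left side is at least $cw^{1/d}\theta/(wR)$. Choose $w$ so large that $cw^{1/d}\ge C+1$. Then $\theta/(wR)\le\iota$, and (4) gives
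$$\theta_L\le e^{-\lambda L},\qquad\lambda=\frac{\ell^d}{C'wR}-1.\tag{10}$$

As $\eta\to0$, $\lambda\to\infty$ and $\epsilon_0\to0$. For small enough $\eta$, independent of $L$, Eq. (10) for all $k<L$ and Eq. (7) imply $\epsilon_L<w^{-3}$. Hence (8) and (10) hold for every $L$, by induction.

Now let $L\to\infty$, so that $\theta$ and $\iota$ vanish. The three differences $q_ap-\langle u_a^2F\rangle$ are asymptotically nonnegative by (9), and their sum tends to zero by (3). Each therefore tends to zero. Along a subsequence, (9) becomes
$$p(\boldsymbol\mu')\ge p(\boldsymbol\mu_c)+(\boldsymbol\mu'-\boldsymbol\mu_c)\cdot\lim\frac{\langle u_a^2\boldsymbol\rho\rangle}{q_a},\qquad\boldsymbol\mu_c=(\mu_c,\mu_c).$$
By (8) these slopes are within $Cw^{-3}$ of $\boldsymbol\rho^a$, and $w$ may be taken as large as we like.

Finally, (6) at $\mu_*+2\delta$ gives $\langle G\rangle\le C\delta$. The density there exceeds $\rho_0$ by at most a quantity vanishing with $\eta$, which bounds the jump from above. This proves Theorem 1.

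## III. Pyrochlores

The single band case is the model of Refs. [1,2], with Ising spins and a parabolic band. In three dimensions,
$$\eta=(T/t)^{3/5},\qquad g=J'\,T^{-2/5}t^{-3/5}.$$
Let $Tf>0$ be the exact free energy per spin needed to saturate the bare magnet, so that $f=\lim_{h\to\infty}[h-\psi(h)]$.

**Theorem 2.** *For a single band, any $d\ge2$ and any $K$, conditions (A) and (B) hold for all sufficiently large $g$. As $g\to\infty$, $\rho_0$ tends to the density at which the Fermi pressure equals $f$.*

The theorem includes the Curie point of the magnet. At fixed $g$, the ratio $J'/t$ vanishes with $\eta$. In $d=3$, letting $\eta\to0$ and then $g\to\infty$, the liquid has
$$n\simeq\frac1{6\pi^2}\Big(\frac{15\pi^2fT}{t}\Big)^{3/5}$$
carriers per spin.

The proof needs a bound that is exact both in the vacuum and in the Fermi sea. The Berezin-Li-Yau inequality [10] has this property for infinite walls, and Ref. [5] treats finite walls on a lattice. To allow a varying potential as well, I use the positive density inequality of Frank, Lewin, Lieb and Seiringer (Ref. [12], Theorem 5.2). For $d\ge2$ and $|W|\le1$ it gives
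$$\mathrm{Tr}(\Delta+1+W)_+\le\int\big[P(1)+P'(1)W+CW^2\big]+o(X^d).\tag{11}$$

**Lemma 4.** *Given $\Lambda>0$, there are $U>\Lambda$, $W_0>0$ and $C$ such that, for every measurable set $\Omega$ and every $W$ supported in $\Omega$ with $|W|\le W_0$,*
$$\mathrm{Tr}(\Delta+\Lambda+W-U1_{\Omega^c})_+\le\int_\Omega\big[P(\Lambda)+P'(\Lambda)W+CW^2\big]+o(X^d).$$

*Proof.* By scaling take $\Lambda=1$, and omit terms that are $o(X^d)$. Call the left side $\mathcal E$. Let $\gamma$ be the projection on the positive spectrum, with density $\rho$ and local pressure $\pi$. For $W_0\le1$ we have $\rho\le C$ and $0\le\pi\le2\rho$. All constants below are independent of $U$ and $W_0$.

Write $\Delta+1=A_+-A_-$ for the positive and negative parts. With $\|\cdot\|_2$ the Hilbert-Schmidt norm, set
$$\mathcal N=\int_{\Omega^c}\rho,\qquad\mathcal R=\|A_+^{1/2}1_\Omega(1-\gamma)\|_2^2+\mathrm{Tr}\,A_-\gamma+\mathcal N,$$
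$$\Sigma=\int_{|y|\le1}dy\int dx\,|1_\Omega(x+y)-1_\Omega(x)| .$$

*Step 1: $\Sigma\le C\mathcal R$.* Let $\Pi$ project on momenta $k^2\le2$, and put $\phi(x)=\|\gamma\Pi\delta_x\|$. This function has Lipschitz constant $C$, and
$$\int(\phi-\sqrt\rho)^2\le\mathrm{Tr}\,\gamma(1-\Pi)\le\mathcal R .$$
Let $\nu(x)=\|A_+^{1/2}(1-\gamma)\delta_x\|^2$. Since $\|[\gamma,1_\Omega]\|_2^2\le4\mathcal N$, we have $\int_\Omega\nu\le C\mathcal R$. Inserting $\gamma+(1-\gamma)$ and using the Schwarz inequality,
$$c\le A_+(x,x)\le C\sqrt{\rho(x)}+C\sqrt{\nu(x)}.$$

Outside a set of volume $C\mathcal R$, therefore, $\phi\ge2c'$ on $\Omega$ and $\phi\le c'$ on $\Omega^c$, for some $c'>0$. If two points closer than $c'/C$ lie on opposite sides of $\Omega$, one of them belongs to this exceptional set. This bounds the inner integral in $\Sigma$ for small $|y|$. The triangle inequality extends the bound to $|y|\le1$.

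*Step 2: the walls.* The symbol of $A_+$ is Lipschitz and compactly supported. Plancherel's theorem gives $\|1_{\Omega^c}A_+1_\Omega\|_2^2\le C\Sigma$. Decompose $A_+$ into blocks with respect to $\Omega$, in the identity
$$\mathcal E-\int W\rho=\mathrm{Tr}\,A_+\gamma-\mathrm{Tr}\,A_-\gamma-U\mathcal N .$$
For $U$ large this yields
$$\mathcal E-\int W\rho\le P(1)|\Omega|-\mathcal R+C\sqrt{\mathcal R\mathcal N}-(U-2)\mathcal N\le P(1)|\Omega|-\tfrac12\mathcal R.\tag{12}$$

*Step 3: the potential.* Let $\varphi$ be $\frac\pi2 1_\Omega$ convolved with a smooth probability density on the unit ball. Then
$$\int\big(|\sin^2\varphi-1_\Omega|+|\nabla\varphi|^2\big)\le C\Sigma .$$
Put $M=1/W_0$ and $V=1+MW$. Apply Lemma 1 twice: with $\chi=\sin\varphi$ and $V'=1+W-U1_{\Omega^c}$, and with $\chi=\cos\varphi$ and $V'=1$. The term containing $U$ is nonnegative and can be dropped. Comparing the sum with (11),
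$$\mathcal E+(M-1)\int W\rho\le P(1)|\Omega|+\int\big[MP'(1)W+CM^2W^2\big]+C_1\mathcal R .$$
Choose $M=1+2C_1$, add $M-1$ times (12), and divide by $M$. ∎

*Proof of Theorem 2.* Write $\psi(h)=h-f+\omega(h)$. The function $\omega$ is convex, with $\omega(0)=f$. By the convergent high field expansion [13], $\omega$, $\omega'$ and $\omega''$ decay exponentially.

Choose $\Lambda$, $\rho_0=P'(\Lambda)$ and $\mu_*$ by the tangency conditions
$$P(\Lambda)=f-\omega(g\rho_0)+g\rho_0\,\omega'(g\rho_0),\qquad\mu_*=\Lambda-g\psi'(g\rho_0).$$
For large $g$ the intermediate value theorem gives a solution with $P(\Lambda)\to f$. The constants of Lemma 4 are then uniform in $g$.

Lemma 4 gives (A) on $\mathcal V=\{\Lambda-U\}\cup[\Lambda-W_0,\Lambda+W_0]$, with
$$\tilde{\mathcal T}(\rho)-\Lambda\rho+P(\Lambda)=\max\Big\{P(\Lambda)-U\rho,\ \max_{|W|\le W_0}\big[W(\rho-\rho_0)-CW^2\big]\Big\}.\tag{13}$$
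Decrease $W_0$ so that $W_0\rho_0\le P(\Lambda)$. Then (13) equals $P(\Lambda)$ at $\rho=0$ and vanishes at $\rho_0$. In particular $\tilde{\mathcal T}(\rho_0)=\mathcal T(\rho_0)$.

Condition (B) now asks that (13) dominate
$$\Xi(\rho)=\omega(g\rho)-\omega(g\rho_0)-g\omega'(g\rho_0)(\rho-\rho_0).$$
Put $\rho_1=P(\Lambda)/2U$ and $y=|\rho-\rho_0|$.

For $\rho\ge\rho_1$, $\Xi$ is at most $\min(y,y^2)$ times a factor which vanishes as $g\to\infty$, while (13) is at least $c\min(y,y^2)$.

For $0<\rho\le\rho_1$, use the convexity of $\Xi$, together with $\Xi(0)=P(\Lambda)$ and $\Xi(\rho_1)<P(\Lambda)/2$. These give $\Xi(\rho)<P(\Lambda)-U\rho$.

Equality therefore holds only at $0$ and $\rho_0$. ∎

## IV. Critical spin fluctuations

The liquid of Section III nearly saturates the spins. Near the Curie point, PS also occurs when the carriers polarize the magnet only slightly. Consider the film, with $d=2$ and $J>0$. Then
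$$P(V)=\frac{V_+^{5/2}}{15\pi},\qquad\mathcal T(\rho)=\kappa\rho^{5/3},\qquad\kappa=\tfrac35(6\pi)^{2/3}.$$
Let $m_0=\psi'(0^+)$ be the spontaneous magnetization of the bare magnet, and define
$$g_c(K)=\inf_{h>0}\ h\left[\frac{\kappa}{\psi(h)-m_0h}\right]^{3/5}.\tag{14}$$

**Theorem 3.** *For the film:*

1. *At each $K$, conditions (A) and (B) hold for all $g>g_c(K)$, apart from at most countably many values.*
2. *$g_c(K_c)=0$, and $g_c(K)\to0$ as $K\to K_c$.*
3. *At $K_c$, as $g\to0$,*
$$\rho_0\asymp g^{16/9},\qquad\psi'(g\rho_0)\asymp g^{5/27}.$$

*Proof.* Laptev and Weidl [14] proved that, in every dimension, $\mathrm{Tr}(\Delta+V)_+^{3/2}$ on $\mathbb R^d$ is bounded by its phase space integral. By the remark after Lemma 1, this gives (A) with $\tilde P=P$ on any interval $\mathcal V=[0,M]$.

Define $\mu_*$ by
$$-\frac{\mu_*}{g}=\sup_{h>0}\Big[\frac{\psi(h)}h-\kappa g^{-5/3}h^{2/3}\Big].\tag{15}$$
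The bracket tends to $m_0$ as $h\to0$ and to $-\infty$ as $h\to\infty$. For $g>g_c$ it exceeds $m_0$ somewhere, so the supremum is attained at some $h_0>0$.

The supremum is a convex function of $g^{-5/3}$, and every maximizer supplies a tangent of slope $-\kappa h_0^{2/3}$. The maximizer is therefore unique except for countably many $g$. With $\rho_0=h_0/g$, this is (B) for $\mathcal T$.

Take $M>g$ with $P'(M)>\rho_0$. Then $\tilde{\mathcal T}=\mathcal T$ up to $P'(M)$. Beyond that point $\tilde{\mathcal T}$ has slope $M$, which exceeds the slope of $\psi(g\rho)+\mu_*\rho$. This proves the first statement.

At $K_c$, Camia, Garban and Newman [15] proved that $\psi'(h)\asymp h^{1/15}$ as $h\downarrow0$. Hence $\psi(h)\asymp h^{16/15}$, and (14) gives $g_c=0$. As $K\to K_c$, $\psi$ is continuous and $m_0\to0$, which gives the second statement.

Finally, substitute $h=g^{25/9}y$ in (15). The bracket equals $g^{5/27}$ times a function lying between $cy^{1/15}-\kappa y^{2/3}$ and $Cy^{1/15}-\kappa y^{2/3}$. The lower bound holds for $h\le1$ and the upper bound for all $h$. The maximizing $y$ is thus bounded away from zero and infinity, which gives the third statement. ∎

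The threshold (14) is sharp in the limit $\eta\to0$. For $g<g_c$, take $\mu_*=-gm_0$. Then $G$ vanishes only at the origin, and the upper bound in (6) shows that the limiting density tends to zero as $\mu\downarrow\mu_*$. A uniform trial state of small density shows that it is positive for $\mu>\mu_*$. The limiting density then leaves zero continuously.

The Landau isotherm $\psi\propto h^{4/3}$, inserted in (15), would give $\rho_0\asymp g^4$. Critical fluctuations thus enlarge the density jump by a factor of order $g^{-20/9}$. In this model the expectation of Ref. [1] holds, with a definite exponent.

In $d=3$ the magnet satisfies $m_0=0$ and $\psi(h)\ge ch^{4/3}$ at $K_c$ [16]. With the same ladder of levels, $\mathcal T\propto\rho^{3/2}$. Since $4/3<3/2$, the first two statements carry over, with $3/5$ replaced by $2/3$ in (14) and the corresponding $\kappa$. They would also carry over to a *single* band in $d=3$, given the Lieb-Thirring inequality for eigenvalue sums with the semiclassical constant conjectured in Ref. [17]. That last extension is conditional, and no theorem above uses it.

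## V. Conclusions

Phase separation near a magnetic transition has been proven for degenerate carriers in a short range magnet, with all spin fluctuations included. The transition is a true jump of the density at finite parameters. The bound (10) excludes, at coexistence, a mixture of the phases on any finite scale. At the Curie point of a film the threshold in the reduced coupling vanishes, and the size of the jump is fixed by the exact critical isotherm.

The results have definite limits. The spins are of Ising type. The parameter $\eta$ must be small, with no numerical estimate, so that $T\ll J'\ll t$. The nondegenerate regime computed in Ref. [1] is therefore not covered, nor are its Hubbard and double exchange examples. For a single band, small $g$ has been treated only conditionally. Coulomb forces are omitted; as discussed in Ref. [1], they are expected to break the coexisting phases into finite domains.
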